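# Three-dimensional antiferromagnetic q-state Potts models: proof of disorder at and beyond the Bethe threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the antiferromagnetic 6-state Potts model on the simple cubic lattice is disordered at every temperature, including zero. The Gibbs state is unique, and boundary effects decay exponentially, uniformly in the temperature. More generally, for $d\ge3$ and $q\ge3$ this holds on $\mathbb Z^d$ whenever $2d(1-e^{-J/k_BT})\le q+\epsilon$, with some $\epsilon>0$. The disordered phase therefore extends strictly beyond the threshold of the Bethe lattice. For $q=3,4,5$ in three dimensions we also give explicit upper bounds on the ordering temperature. For $q=6$ we show that the ground-state entropy per spin has no $1/N$ correction: its size dependence is exponentially small.

## I. Introduction

Ordering in antiferromagnetic (AF) Potts models is driven by entropy, and on the simple cubic lattice it has been studied mainly by simulation [1,2]. Yamaguchi and Okabe [3] surveyed $q=3$ to $6$ with the Wang–Landau algorithm. They estimated $T_c=1.222(4)$ for $q=3$, $T_c=0.669(4)$ for $q=4$, and $T_c=0$ for $q=5$. For $q=6$ they inferred, from linear sizes $L\le14$, that there is no order even at $T=0$. They also fitted a $1/N$ correction to the ground-state entropy per spin, and left open why its coefficient is much smaller for $q=6$.

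The rigorous results on disorder at low temperature that we know of require larger $q$. Salas and Sokal [4] proved uniqueness of the Gibbs state at all temperatures for $q\ge13$. Goldberg, Martin and Paterson [5] reached $q\ge10$ at $T=0$. For $q=3,4$, Ferreira and Sokal [6] bounded $T_c$ by half the Ising critical temperature, which is about $2.26$.

Recent work approaches the Bethe threshold $\Delta p=q$, where $\Delta$ is the coordination number and $p=1-e^{-J/k_BT}$. Wu, Xu and Yang [7] proved that for $T>0$ the Gibbs state on the Bethe lattice is unique exactly when $\Delta p\le q$. Boban *et al.* [8] proved rapid relaxation for $q\ge(1+\delta)\Delta p$ and large $\Delta$. Mizgerd [9] proved a spectral gap at $T=0$ on every graph with $q\ge\Delta+2$, and reports an independent solution by Shi and Shao. On the simple cubic lattice this means $q\ge8$. The case $q=6$, $T=0$ lies exactly on the Bethe threshold, where Mizgerd's bound $(q-\Delta)/2$ on the gap vanishes.

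In the present paper we reach this threshold and cross it. Our main external tool is Mizgerd's three-color inequality. We take a limit of it in which the sites are treated sequentially, and extend the result to positive temperature. We then show that two adjacent plaquettes make the inequality strict, and convert this gain into exponential decay. No simulation is used.

Section II defines the model and derives the basic inequality. Section III treats the disordered phase and the bounds on $T_c$. Section IV concerns the ground-state entropy, and Sec. V gives a summary.

## II. Model and method

Let $d\ge3$ and $q\ge3$. The Hamiltonian is
$$\mathcal H=J\sum_{\langle x,y\rangle}\delta_{\sigma_x,\sigma_y}\qquad(J>0),$$
so a configuration has weight $\prod_{\langle x,y\rangle}(1-p\,\delta_{\sigma_x,\sigma_y})$. Temperatures are given in units of $J/k_B$. We write $\langle\cdot\rangle_n^\tau$ for the average in $\Lambda_n=\{-n,\dots,n\}^d$ with arbitrary fixed spins $\tau$ on the adjacent boundary sites. In this section each bond $e$ may have its own parameter $p_e<1$.

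### Clusters and flows

We use the clusters of Wang, Swendsen and Kotecký [2]. Given $\sigma$, each bond between unequal spins is independently made *active* ($\eta_e=1$) with probability $p_e$. All other bonds have $\eta_e=0$. Given $\eta$, the spins form a uniform proper coloring of the active graph.

For a pair of states $\alpha=\{a,b\}$, an *$\alpha$-cluster* is a component, under active bonds, of the sites with states in $\alpha$. It is *free* if it is a tree and contains no boundary site. Flipping a free cluster, that is, exchanging $a$ and $b$ on it, preserves the joint weight of $(\sigma,\eta)$.

Number the sites $1,2,\dots$, and call the earliest site of a free cluster its *root*. For each site $i$, let $u_i(\sigma_1,\dots,\sigma_i)$ be a real function. A free $\{a,b\}$-cluster $C$ with root $i$ and $\sigma_i=a$ carries the *flow*
$$j(C)=\tfrac12\big[u_i(\sigma_1,\dots,\sigma_{i-1},a)-u_i(\sigma_1,\dots,\sigma_{i-1},b)\big].$$
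We denote the square of the right side by $(\nabla^\alpha u_i)^2$. Other clusters have $j(C)=0$. Summing over all pairs and all clusters, put
$$G=\sum_C j(C),\qquad \bar G=\langle G\mid\sigma\rangle .$$

Two rules will be used repeatedly.

*Flip rule.* Flipping a free cluster reverses its flow and leaves $u_i$ unchanged for every $i$ earlier than its root. Hence the flows of distinct clusters are orthogonal whenever flipping the one with the later root preserves the other. This applies to clusters of the same pair and to clusters of disjoint pairs.

*Merging rule.* If two $\alpha$-clusters are joined, or a cycle is closed in one, a single flow (possibly zero) is lost and the other $\alpha$-flows are unchanged. The change $\delta$ in their sum therefore satisfies
$$\delta^2=\sum_{\rm before}j^2-\sum_{\rm after}j^2 .\tag{1}$$

### Three states

Let $H$ be a finite loopless multigraph with numbered vertices, and possibly further boundary vertices with fixed states. Take three states and make all bonds active; parallel bonds count as a cycle. Define
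$$Q_H=\sum_{\sigma\ {\rm proper}}\Big[G^2-\sum_C\beta(C)j(C)^2\Big],\qquad \beta(C)=\tfrac12\sum_{x\in C}(3-\deg_Hx).$$

**Lemma 1.** $Q_H\ge0$.

*Proof.* We quote Proposition 2.4 of Ref. [9]. Suppose $H$ is 3-colorable, mark any set of vertices, and give all vertices positive masses. Let $f$ be a function on the proper 3-colorings, taken with the uniform measure.

For a pair $\alpha$, fix the set of vertices with states in $\alpha$ and expand $f$ in products of the signs of the $\alpha$-clusters. Denote the coefficients by $\hat f_\alpha(S)$, where $S$ is a set of clusters. Keep only those $S$ that contain an unmarked tree, and let $T_S$ be such a tree of least total mass $m(T_S)$. Let $L_\alpha$ divide these coefficients by $m(T_S)$ and annihilate the others. Then
$$\Big\langle\Big(\sum_\alpha L_\alpha f\Big)^2\Big\rangle\ \ge\ \Big\langle\sum_{\alpha,S}\frac{\beta(T_S)}{m(T_S)^2}\hat f_\alpha(S)^2\Big\rangle .\tag{2}$$

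Now mark the boundary vertices, and let $I$ be the indicator of their prescribed states. Give vertex $i$ the mass $\lambda^{-i}$, take $f=I\sum_i\lambda^{-i}u_i$, and let $\lambda\to\infty$.

A coefficient of $Iu_i$ vanishes unless every free cluster in $S$ has root at most $i$. For the remaining $S$, the ratio $\lambda^{-i}/m(T_S)$ tends to $1$ if $S$ contains a free cluster $C$ with root $i$, in which case $T_S=C$. Otherwise it tends to $0$. The terms of $Iu_i$ with $C\in S$ add up to $Ij(C)$. Thus $\sum_\alpha L_\alpha f\to IG$, and by Parseval's identity Eq. (2) becomes $Q_H\ge0$. ∎

The next lemma is a sequential form of the deletion and identification step of Ref. [9].

**Lemma 2.** Suppose that $H$ has no boundary vertices and that its last vertex $v$ has degree two, with nonadjacent neighbors $x<y$. Let $H_0=H-v$. Obtain $H_1$ from $H_0$ by identifying $y$ with $x$, discarding $u_y$, and putting $\sigma_y=\sigma_x$ in the other functions. Then $Q_H\ge Q_{H_0}+Q_{H_1}$.

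*Proof.* Fix a coloring of $H_0$, and let $G_0,G_1$ be the total flows in $H_0,H_1$. If $\sigma_x\ne\sigma_y$, the state of $v$ is determined and $G=G_0$.

If $\sigma_x=\sigma_y=a$, then $v$ has state $b$ or $c$. Let $\delta_b,\delta_c$ be the changes in the $\{a,b\}$- and $\{a,c\}$-flows caused by joining $x$ to $y$. Let $\pm r$ be the flow of the $\{b,c\}$-cluster $\{v\}$. Then $G_1=G_0+\delta_b+\delta_c$, and the two values of $G^2$ add up to
$$(G_0+\delta_b+r)^2+(G_0+\delta_c-r)^2=G_0^2+G_1^2+r^2-\delta_b^2-\delta_c^2+(r+\delta_b-\delta_c)^2 .$$

In $Q_H-Q_{H_0}-Q_{H_1}$ we drop the last square. The term $r^2$ cancels because $\beta(\{v\})=\frac12$. The other $\beta$-terms cancel unless the pair $\alpha$ contains both $\sigma_x$ and $\sigma_y$. For such a pair, let $j_x,j_y$ be the flows in $H_0$ of the clusters of $x,y$, and put $Y=\frac12(j_x^2+j_y^2)$.

If $\sigma_x\ne\sigma_y$, the contribution is $Y$. If $\sigma_x=\sigma_y$, it is $Y-j_{\rm merged}^2-\delta^2$, since $\beta$ of the merged cluster is larger by one in $H$ than in $H_1$. By Eq. (1), this is $0$ if the two clusters coincide and $-Y$ if they differ.

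When the clusters differ, flipping that of $x$ exchanges the cases $\sigma_x=\sigma_y$ and $\sigma_x\neq\sigma_y$ and preserves $j_x^2$. The same holds for $y$. The negative terms therefore cancel against positive ones. ∎

Let $K$ be the $2\times3$ grid with rows $x_0x_1x_2$ and $y_0y_1y_2$, together with a tail $i-i'-x_0$.

**Lemma 3.** Suppose that $i$ is the first vertex of $K$, and that the last three are $y_0,y_1,y_2$, in this or the reverse order. Then
$$Q_K\ge\sum_\alpha(\nabla^\alpha u_i)^2 .$$

*Proof.* Suppose $y_2$ is last; the other case is the same. Apply Lemma 2 to $y_2$, identifying $y_1$ with $x_2$. Apply it again to $y_0$, identifying $x_0$ and $x_2$ as one vertex $x$. By Lemma 1, $Q_K\ge Q_{K'}$, where $K'$ is the path $i-i'-x$ with three parallel bonds from $x$ to $x_1$.

Removing one of these three bonds changes neither the colorings nor the flows, but raises $\beta(C)$ by $\frac12|C\cap\{x,x_1\}|$. Lemma 1 for the smaller graph gives
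$$Q_{K'}\ge\tfrac12\sum_\sigma\sum_{C\ni x}j(C)^2.$$
For each $\alpha$, two colorings have $\{i,i',x\}$ as a free $\alpha$-cluster. ∎

### General $q$ and temperature

For a triple of states $\Gamma$, a *$\Gamma$-component* is a component, under active bonds, of the sites with states in $\Gamma$. For such a component $H$, define $Q_H$ with all spins outside $H$ held fixed. Let $Z_H$ be its number of colorings, and put
$$R_1=\Big\langle\sum_\Gamma\sum_HQ_H/Z_H\Big\rangle\ge0 .$$
Given $\sigma$, expand $G$ in orthonormal products of the independent variables $\eta_e$, with coefficients $\hat G(U)$ indexed by sets of bonds. Put
$$R_2=\Big\langle\sum_{U\ne\emptyset}(|U|-1)\hat G(U)^2\Big\rangle\ge0 .$$

**Lemma 4.** For all functions $u_i$,
$$\langle\bar G^2\rangle\ge\frac12\Big\langle\sum_Cj(C)^2\sum_{x\in C}\Big(q-\sum_{e\ni x}p_e\Big)\Big\rangle+R_1+R_2 .\tag{3}$$

*Proof.* We first sum over triples as in Ref. [9]. Let $G_\alpha$ be the sum of the $\alpha$-flows, and $G_\Gamma=\sum_{\alpha\subset\Gamma}G_\alpha$. The flip rule gives
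$$\langle G^2\rangle=\sum_\Gamma\langle G_\Gamma^2\rangle-(q-3)\Big\langle\sum_Cj(C)^2\Big\rangle .$$
It also shows that different $\Gamma$-components contribute orthogonally to $G_\Gamma$.

A free $\alpha$-cluster with $k_c$ active bonds to state $c$ has $\beta(C)=\frac12(|C|+2-k_c)$ in the triple $\alpha\cup\{c\}$. Summing over $c\notin\alpha$, we obtain
$$\langle G^2\rangle=\frac12\Big\langle\sum_Cj(C)^2\sum_{x\in C}\Big(q-\sum_{e\ni x}\eta_e\Big)\Big\rangle+R_1 .\tag{4}$$

For $e=xy$ with $\sigma_x\ne\sigma_y$, let $\partial_eG=G|_{\eta_e=1}-G|_{\eta_e=0}$. Put $\partial_eG=0$ otherwise. The Efron–Stein expansion [10] reads
$$\langle G^2\rangle-\langle\bar G^2\rangle=\sum_ep_e(1-p_e)\langle(\partial_eG)^2\rangle-R_2 .\tag{5}$$

Let $C_x^\alpha$ be the $\alpha$-cluster of $x$, and define
$$Y_e=\tfrac12\sum_{\alpha\ni\sigma_x,\sigma_y}\big[j(C_x^\alpha)^2+j(C_y^\alpha)^2\big].$$
If $\sigma_x\ne\sigma_y$, let $Y'_e$ be the sum of $j^2$ over the distinct $\{\sigma_x,\sigma_y\}$-clusters meeting $e$. Put $Y'_e=0$ otherwise. By Eq. (1),
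$$p_e(1-p_e)\langle(\partial_eG)^2\rangle=p_e\langle(1-\eta_e)Y_e'\rangle-(1-p_e)\langle\eta_eY_e\rangle .$$

Suppose that $e$ is inactive and $C_x^\alpha\ne C_y^\alpha$. Flipping $C_x^\alpha$ shows that the cases $\sigma_x=\sigma_y$ and $\sigma_x\ne\sigma_y$ contribute equally to the mean of $j(C_x^\alpha)^2$, and likewise for $y$. Hence $\langle(1-\eta_e)Y'_e\rangle\le\langle(1-\eta_e)Y_e\rangle$, and the last display is at most $\langle(p_e-\eta_e)Y_e\rangle$.

If $\alpha$ contains $\sigma_x$ but not $\sigma_y$, then $C_x^\alpha$ does not depend on $\eta_e$. These terms $(p_e-\eta_e)j(C_x^\alpha)^2$ have mean zero and may be added. The sum in Eq. (5) is therefore at most
$$\frac12\Big\langle\sum_Cj(C)^2\sum_{x\in C}\sum_{e\ni x}(p_e-\eta_e)\Big\rangle .$$
Combining this with Eq. (4) proves Eq. (3). ∎

**Lemma 5.** For every function $g(\sigma)$, the $u_i$ can be chosen so that $\bar G=g-\langle g\rangle$.

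*Proof.* Let $G_i$ be the sum of the flows rooted at $i$. Fix $\sigma_1,\dots,\sigma_{i-1}$. The conditional mean of $G_i$ given $\sigma_i=a$ is
$$\tfrac12\sum_{b\neq a}\pi(a,b)\,[u_i(a)-u_i(b)],$$
where $\pi(a,b)$ is the conditional probability that $i$ is the root of a free $\{a,b\}$-cluster. These rates are positive because $p_e<1$, and flipping shows that they satisfy detailed balance. Their generator therefore maps onto the functions of $\sigma_i$ with conditional mean zero.

We can thus choose $u_1,u_2,\dots$ successively so that $g-\langle g\rangle-\sum_{k\le i}G_k$ has mean zero given $\sigma_1,\dots,\sigma_i$. At the last site this is the assertion. ∎

## III. Disordered phase of the AF Potts model

**Theorem 1.** For $d\ge3$ and $q\ge3$ there are $\epsilon,\kappa>0$ with the following property. If $0\le p\le1$ and $2dp\le q+\epsilon$, then
$$|\langle f\rangle_n^\tau-\langle f\rangle_n^{\tau'}|\le\kappa^{-1}n^{d-1}e^{-\kappa(n-m)}\|f\|_\infty\tag{6}$$
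for all $n>m\ge0$, all functions $f$ of the spins in $\Lambda_m$, and all $\tau,\tau'$. In particular, the Gibbs state is unique and correlations of local observables decay exponentially. For $d=3$ and $q\ge6$ this covers every $T\ge0$.

Below, $\kappa>0$ depends only on $d$ and $q$ and may change from line to line. For $p\le p_0$, with $p_0>0$ small, Eq. (6) follows from Dobrushin's condition [4]. We therefore assume $p_0\le p<1$ and obtain $p=1$ as a limit.

### A criterion for exponential decay

Divide the numbered sites into consecutive *layers*, so that the layer index changes by at most one across a bond. Let $A_i^\alpha$ be the event that $\sigma_i\in\alpha$ and no active bond joins $i$ to an earlier site with state in $\alpha$. Define
$$E_i=\sum_\alpha\big\langle\mathbf 1_{A_i^\alpha}(\nabla^\alpha u_i)^2\big\rangle,\qquad \mathcal E_t=\sum_{i\ \text{in layer}\ t}E_i .$$

For each $s$, split $G=G_{\ge s}+G^{\rm far}_s+G_s^{\rm near}$. The first part contains the clusters rooted in layers $\ge s$. The second contains the other clusters that meet a layer $\ge s-1$, and the third contains the rest. We shall verify, for a suitable $s_*$ and all $s\le s_*$, that
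$$\langle\bar G_{\ge s}^2\rangle\ge\kappa\sum_{s\le t<s_*}\mathcal E_t ,\tag{7}$$
$$\langle(G_s^{\rm far})^2\rangle\le\kappa^{-1}\sum_{t<s}e^{-\kappa(s-t)}\mathcal E_t .\tag{8}$$
By the flip rule, the left side of Eq. (8) is at most $\binom q2$ times the mean sum of $j(C)^2$ over the far clusters. So Eq. (8) only requires a tail bound for the extent of a free cluster.

**Lemma 6.** Assume Eqs. (7) and (8). If $g$ depends on layers $\le m$ and $h$ on layers $\ge s$, where $m<s\le s_*$, then
$$|\langle gh\rangle-\langle g\rangle\langle h\rangle|\le\kappa^{-1}e^{-\kappa(s-m)}\|g\|_\infty\|h\|_\infty .$$

*Proof.* Choose the $u_i$ by Lemma 5. For $s>m$, both $g$ and $\bar G_s^{\rm near}$ depend only on layers $<s$. The function $\bar G_{\ge s}$ has mean zero given these layers. Hence $\langle\bar G_{\ge s}^2\rangle=-\langle\bar G_{\ge s}\bar G_s^{\rm far}\rangle$, so that
$$\langle\bar G_{\ge s}^2\rangle\le\langle(G_s^{\rm far})^2\rangle .\tag{9}$$

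Equations (7)–(9) give
$$\sum_{s\le t<s_*}\mathcal E_t\le\kappa^{-2}\sum_{t<s}e^{-\kappa(s-t)}\mathcal E_t .$$
Put $w_t=e^{\gamma\max(t-m,0)}$ with $0<\gamma\le\kappa/2$. Multiplying by $w_s-w_{s-1}\le\gamma w_s$ and summing over $m<s<s_*$, we find
$$\sum_{t<s_*}(w_t-1)\mathcal E_t\le{\rm const}\cdot\gamma\sum_{t<s_*}w_t\mathcal E_t .$$
For small $\gamma$ this gives $\sum w_t\mathcal E_t\le2\sum\mathcal E_t$. By Eq. (7) at the first layer, the right side is at most $2\kappa^{-1}\|g\|_\infty^2$.

By Eq. (8), both sides of Eq. (9) are then $O(e^{-\gamma(s-m)}\|g\|_\infty^2)$. Finally, flipping gives $\langle G_s^{\rm near}h\rangle=0$. The covariance therefore equals $\langle(\bar G_{\ge s}+G_s^{\rm far})h\rangle$, and the Schwarz inequality finishes the proof. ∎

### Proof of Theorem 1 for $q\ge2d$

**Local modifications.** We need estimates that are uniform as $T\to0$. A connected graph can be properly colored from any lists whose sizes are at least the degrees, unless each of its blocks is a complete graph or an odd cycle [11]. Hence a connected set of lattice sites containing a plaquette can be colored without violating any bond, whatever the surrounding spins are.

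Suppose now that some spins have been revealed. Prescribe states on a bounded set $D$ of other sites, violating no bond within $D$ or to the revealed sites. Suppose that every remaining neighbor of $D$ is joined to a plaquette by a path of bounded length, with path and plaquette avoiding $D$ and the revealed sites. Then the prescription has conditional probability at least $\kappa$.

Indeed, let $D'$ be the union of these paths and plaquettes, and fix all spins outside $D\cup D'$. Some extension of the prescription has weight $1$, while the total weight is at most $q^{|D|+|D'|}$.

**Numbering.** Number $\Lambda_2$ lexicographically, regarding its five successive slices as faces. Pass from $\Lambda_r$ to $\Lambda_{r+1}$ by attaching $2d$ faces in turn, so that the union is always a box. Number each face lexicographically. Every site then has at most $d$ earlier neighbors.

The layer of $x$ is $\max(2,\|x\|_\infty)$. We take $s_*=n-n_0$, with a constant $n_0$ large enough for the constructions below to fit in $\Lambda_n$.

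**Proof of Eq. (7).** Let $i$ lie in a layer $<s_*$, in a face $\Phi$ whose normal in the direction of growth is $\mathbf v$. Measure heights from $\Phi$ along $\mathbf v$. Choose a lattice unit vector $\mathbf w$ with $i+2\mathbf w\in\Phi$, and place a copy $K_i$ of $K$ at
$$i,\qquad i'=i+\mathbf v,\qquad x_k=i+2\mathbf v+k\mathbf w,\qquad y_k=i+3\mathbf v+k\mathbf w .$$
Its numbering satisfies the hypothesis of Lemma 3.

Reveal the spins up to $i$ and the bonds among them, and suppose that $A_i^\alpha$ holds. Since $q-2>d$, there is a state $c\notin\alpha$ taken by no earlier neighbor of $i$. Put $\Gamma=\alpha\cup\{c\}$.

Prescribe alternating states from $\alpha$ on $K_i\setminus\{i\}$, and states outside $\Gamma$ on all other unrevealed neighbors of $K_i$. The latter can be chosen greedily, by increasing height and along $\mathbf w$ within each height. At most $d-1$ states outside $\Gamma$ are forbidden at each step, and $q-3\ge d$ are available.

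The prescribed set $D$ encloses no unrevealed site:

- At positive height, each line parallel to $\mathbf w$ meets $D$ in an interval, so one can escape along that line.
- At height $\le0$, the set $D$ contains only neighbors of $i$. A later site in $\Phi$ has a coordinate larger than that of $i$, and one escapes by increasing it.
- From any other unrevealed site one moves away from the current box.

Each escape route can be continued to a plaquette within a bounded distance. Thus, with conditional probability at least $\kappa$, the prescription holds and all nine bonds of $K_i$ are active. In that case $K_i$ is a $\Gamma$-component.

Different sites $i$ give different components, because $i$ is the earliest site of $K_i$. Lemmas 1 and 3 therefore give $R_1\ge\kappa\sum_{t<s_*}\mathcal E_t$. The first term on the right of Eq. (3) is nonnegative. Setting $u_i=0$ in layers $<s$ proves Eq. (7).

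**Proof of Eq. (8).** Let $i$ lie in layer $t$, and let $t<r<s_*$. Reveal the spins and bonds in $\Lambda_r$. Suppose that the $\alpha$-cluster of $i$ within $\Lambda_r$ reaches a surface site $z$, with outward normal $\mathbf v$.

Consider the site $z+\mathbf v$ and a plaquette containing $z+2\mathbf v$ and $z+3\mathbf v$. With conditional probability at least $\kappa$, these sites continue the alternating $\alpha$-pattern and the six bonds involved are active. The cluster then contains a cycle inside $\Lambda_{r+3}$, so it is not free.

Repeat this at every third layer. Given $A_i^\alpha$ and the spins up to $i$, a free cluster rooted at $i$ reaches layer $s-1$ with probability at most $\kappa^{-1}e^{-\kappa(s-t)}$. This proves Eq. (8).

**Changing the boundary.** Let $e=xy$ join $x\in\Lambda_n$ to a boundary site $y$. Let $\langle\cdot\rangle'$ denote the average with $p_e=0$; it does not depend on $\tau_y$, and the estimates above apply to it. With $\varphi=1-p\,\delta_{\sigma_x,\tau_y}$,
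$$\langle f\rangle_n^\tau=\langle f\varphi\rangle'/\langle\varphi\rangle' .\tag{10}$$
Recoloring a plaquette at $x$ gives $\langle\varphi\rangle'\ge q^{-4}$. Lemma 6 with $g=f$ and $h=\varphi$ then yields
$$|\langle f\rangle_n^\tau-\langle f\rangle'|\le\kappa^{-1}e^{-\kappa(n-m)}\|f\|_\infty,\tag{11}$$
the case of bounded $n-m$ being trivial.

Changing the $O(n^{d-1})$ boundary spins one at a time proves Eq. (6). Every $\tau$ admits a proper coloring of $\Lambda_n$, so the averages are continuous at $p=1$ and the bound extends to $T=0$. ∎

### Proof of Theorem 1 for $q<2d$

Take $\epsilon\le\frac12$, so that $p$ is bounded away from $0$ and $1$. Every consistent prescription of boundedly many unrevealed spins and bonds then has conditional probability at least $\kappa$. The first term in Eq. (3) may now be negative, so we need a gain at every site, including those near the boundary.

**Numbering.** We again prove Eq. (11), and may assume $n\ge3$. Starting with the face that contains $x$, remove parallel faces of $\Lambda_n$ until thickness three remains. Do the same in the other directions until a cube $\Lambda_*$ of side three remains. Number the sites in order of removal, with $\Lambda_*$ last.

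The faces removed in the first direction are the layers $0,\dots,2n-3$. All other sites form layer $s_*=2n-2$. For $i\notin\Lambda_*$, the box $B_i$ left after removing the face of $i$ has all sides at least three.

Delete the bond $xy$, and replace $p$ by $p/2$ on all bonds touching $\Lambda_*$. Call the resulting average $\langle\cdot\rangle''$. Clusters rooted in $\Lambda_*$ lie inside it, so they contribute nonnegatively to Eq. (3).

**Cluster tails.** Let $i\notin\Lambda_*$. Reveal the spins up to $i$, and the spins and bonds within $\ell^\infty$-distance $r$ of $i$. A free cluster rooted at $i$ can leave this ball only if its revealed part has a later neighbor $z$ outside the ball.

Such a $z$ lies in a coordinate hyperplane that misses the ball. Either $z$ or its neighbor in $B_i$ lies on a plaquette of $B_i$ in that hyperplane; here we use $d\ge3$. With conditional probability at least $\kappa$, this plaquette joins the cluster as a cycle.

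Repeating at every third radius gives an exponential tail for the radius of a free cluster rooted at $i$. Given the spins, $A_i^\alpha$ has probability at least $\kappa$ whenever $\sigma_i\in\alpha$. This proves Eq. (8). It also bounds the first term in Eq. (3) from below by $-\epsilon\kappa^{-1}\sum_{i\notin\Lambda_*}E_i$.

**The gain.** For $i\notin\Lambda_*$, take a $2\times3$ grid in $B_i$ containing the neighbor of $i$. Together with $i$ it consists of a spanning tree and two further bonds $e_i,e_i'$.

Require that these seven sites alternate in $\alpha$ and that the tree is active. Require also that all other bonds touching them, apart from $e_i,e_i'$, are inactive. Given the spins up to $i$, with $\sigma_i\in\alpha$, this has probability at least $\kappa$. On this event the cluster is free exactly when both $e_i$ and $e_i'$ are inactive, so
$$(\partial_{e_i}\partial_{e_i'}G)^2=(\nabla^\alpha u_i)^2 .$$
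It follows that $\kappa E_i\le\big\langle\sum_{U\ni e_i,e_i'}\hat G(U)^2\big\rangle''$. Each bond is used for boundedly many $i$, and $|U|\le2(|U|-1)$ for $|U|\ge2$. Hence $R_2\ge\kappa\sum_{i\notin\Lambda_*}E_i$.

The constants do not depend on $\epsilon\le\frac12$. For small $\epsilon$, Eq. (3) with $u_i=0$ in layers $<s$ therefore gives Eq. (7).

**Restoring the bonds.** We have $\langle\cdot\rangle'=\langle\cdot\,\rho\rangle''/\langle\rho\rangle''$, where $\kappa\le\rho\le1$ and $\rho$ depends only on $\Lambda_*$ and its neighbors. Apply Lemma 6 with $g=\varphi$, which depends on layer $0$. Take $h=f\rho$ and $h=\rho$, which depend on layers $\ge n-m$. Since $\varphi\ge1-p\ge\kappa$, Eq. (10) gives Eq. (11), and Eq. (6) follows as before. ∎

### Explicit bounds in three dimensions

The constant $\epsilon$ above is not evaluated. For the order parameter, a separate argument gives explicit numbers. Take the periodic cubic lattice with even side $L\ge4$, $N=L^3$ sites, and sublattices $A,B$. As in Ref. [3], let
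$$m_a=\frac1N\Big(\sum_{x\in A}\delta_{\sigma_x,a}-\sum_{x\in B}\delta_{\sigma_x,a}\Big),\qquad{\bf M}^2=\frac q{q-1}\sum_am_a^2 .$$

**Theorem 2.** Whenever the expression in brackets is positive,
$$N\langle{\bf M}^2\rangle\le q\Big[q-6p+\Big(1-\frac1L\Big)\frac{4p^4}{q^2-3qp+3p^2}\Big]^{-1}.\tag{12}$$

*Proof.* Call a site *open* if it is in $A$ with state 1 or in $B$ with state 2. Call a bond open if it is active and both ends are open. Let $W_0,W_1,W_2$ be the mean of $|C|$ times the indicator that a given site, bond or plaquette, respectively, is open. Here $C$ is the open cluster containing it.

Put $X=N(m_1-m_2)$ and $s_x=\delta_{\sigma_x,1}-\delta_{\sigma_x,2}$. Each $\{1,2\}$-cluster contributes $\pm|C|$ to $X$, with independent signs. Hence $\langle X^2\rangle=2NW_0$. The symmetry between states and $\sum_am_a=0$ then give $N\langle{\bf M}^2\rangle=qW_0$.

For a bond $xy$ with $x\in A$, let $t_{ab}=\mathbf 1[\sigma_x=a,\sigma_y=b]-\mathbf 1[\sigma_x=b,\sigma_y=a]$. The independent signs give
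$$\langle X(s_x-s_y)\rangle=4W_0,\qquad p\langle Xt_{12}\rangle=2W_1 .$$
Now $s_x-s_y=2t_{12}+\sum_{c\ge3}(t_{1c}+t_{c2})$. By symmetry between states, $\langle X(t_{1c}+t_{c2})\rangle=\langle Xt_{12}\rangle$. We obtain the exact relation
$$W_1=2pW_0/q .\tag{13}$$

Next take a plaquette $xyx'y'$, and delete its three bonds other than $xy$. Let $V$ be the size of the union of the open clusters meeting its four sites. In this reduced system, let $w(a,b)$ be the mean of $V$ times the indicator that $xy$ is open, $\sigma_{x'}=a$ and $\sigma_{y'}=b$.

We claim that $w(a,b)\le w(1,2)$. If $a\ne1$, flipping the $\{1,a\}$-cluster of $x'$ opens $x'$ and changes no open site, because the lattice is bipartite. The same holds for the $\{2,b\}$-cluster of $y'$ if $b\neq2$. Perform these flips as follows:

- If $b\ne1$, treat $x'$ first.
- If $b=1$ and $a\ne2$, treat $y'$ first.
- If $(a,b)=(2,1)$, flip the union of the two $\{1,2\}$-clusters.

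For fixed $(a,b)$ the map is injective, preserves weights and does not decrease $V$. This proves the claim.

Restore the three bonds. With a common normalization, $W_2$ equals $p^3w(1,2)$, whereas $W_1$ is at most
$$\sum_{a,b}w(a,b)(1-p\delta_{2,a})(1-p\delta_{a,b})(1-p\delta_{b,1})\le(q^2-3qp+3p^2)\,w(1,2).$$
Thus
$$W_2\ge p^3W_1/(q^2-3qp+3p^2).\tag{14}$$

Finally, consider the $2N(1-1/L)$ vertical plaquettes that do not cross from height $L-1$ to $0$. They are linearly independent cycles, since a highest member of any subfamily has an unshared top bond. If a cluster $C$ has $k$ bonds and contains $l$ of these plaquettes, Euler's relation gives $|C|-k+l\le1$. Multiply by $|C|$, sum over the open clusters and average:
$$W_0-3W_1+2(1-1/L)W_2\le1/q .$$
Equations (13) and (14) now give Eq. (12). ∎

As $L\to\infty$, the bracket in Eq. (12) is positive in the ranges below. There is no AF order in these ranges.

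| $q$ | No order by Eq. (12) | Bethe $T_c$ | Simulation [3] |
|---|---|---|---|
| 3 | $T\ge1.41$ | 1.443 | $T_c=1.222(4)$ |
| 4 | $T\ge0.873$ | 0.910 | $T_c=0.669(4)$ |
| 5 | $T\ge0.512$ | 0.558 | $T_c=0$ |
| 6 | all $T\ge0$ | 0 (marginal) | no order |

For $q=6$, Eq. (12) gives $N\langle{\bf M}^2\rangle\le31.5/(1-1/L)$ at every temperature.

## IV. Ground-state properties

Let $Z_L(p)$ be the partition function of the periodic lattice with $N=L^d$ sites. Here $L$ may be even or odd.

**Theorem 3.** In the range of Theorem 1 there is a function $\phi(p)$ such that $\ln Z_L(p)=N\phi(p)+O(e^{-\kappa L})$, uniformly in $p$. In particular, for $q\ge6$ on the simple cubic lattice, the ground-state entropy $S_0=\ln Z_L(1)$ satisfies
$$S_0=Ns_0+O(e^{-\kappa L}),\qquad s_0=\phi(1).\tag{15}$$

*Proof.* Fix a bond $xy$ and a plaquette containing it. For $p<1$, let $\psi_p$ be the conditional mean of $\delta_{\sigma_x,\sigma_y}/(1-p)$ given the spins outside the plaquette. This is a local function, and
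$$\frac{\partial}{\partial p}\ln Z_L=-dN\langle\psi_p\rangle .$$

If $q\ge2d$, the plaquette has a coloring of weight $1$, while each coloring with $\sigma_x=\sigma_y$ has weight at most $1-p$. Hence $0\le\psi_p\le q^4$. If $q<2d$, then $\psi_p$ is bounded because $p$ stays away from $1$.

On a cube of radius $n=\lfloor(L-3)/2\rfloor$, the periodic measure is a mixture of the measures $\langle\cdot\rangle_n^\tau$. So is the infinite-volume state. By Theorem 1, their averages of $\psi_p$ differ by $O(e^{-\kappa L})$, uniformly in $p$. Integrate from $Z_L(0)=q^N$, and absorb the factor $N$ by decreasing $\kappa$. The case $p=1$ follows by continuity. ∎

For $q=6$, Ref. [3] fitted $S_0/N=1.2717(1)+0.17(4)/N$, whereas the fitted coefficients for $q=3,4,5$ were close to $2$. Equation (15) shows that the asymptotic coefficient for $q=6$ is exactly zero, as a consequence of the exponential loss of boundary influence. The fitted value $0.17(4)$ cannot persist at large sizes.

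## V. Summary and discussions

We have proved the absence of order that Ref. [3] observed numerically for the three-dimensional AF 6-state Potts model. At all $T\ge0$ the Gibbs state is unique, correlations decay exponentially at a uniform rate, and $N\langle{\bf M}^2\rangle$ has an explicit bound. The finite-size correction to the ground-state entropy is exponentially small.

For $3\le q<2d$, uniqueness persists strictly below the Bethe critical temperature. Uniqueness fails there on the Bethe lattice [7], so any proof must use more than the coordination number. Ours uses pairs of adjacent plaquettes.

The explicit bounds for $q=3,4,5$ remain well above the simulated transition temperatures. In particular, our results do not decide whether the 5-state model is ordered, critical or disordered at $T=0$.
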